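\documentclass[a4paper,USenglish]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\sP}{\mathsf{\#P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CeP}{\mathsf{C_=P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pn}[1]{\textsc{#1}}
\newcommand{\problem}[3]{\par\medskip\noindent
\fbox{\begin{minipage}{.8\textwidth}\pn{#1}\\
\textbf{Input:} #2\\ \textbf{Problem:} #3\end{minipage}}\par\medskip}

\title{Counting monomials in arithmetic circuits: A short completeness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fournier, Malod and Mengel that counting the monomials computed by an arithmetic circuit is $\PP^\PP$-complete, and hard already for formulas of depth~$4$. The reduction starts from an oracle machine and outputs a sum of three products, whose monomials are counted by a parity argument. We also recover their $\CeP$-completeness result for testing a single coefficient, without using the permanent.
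\end{abstract}

\section{Introduction}

Wagner's counting hierarchy~\cite{wagner86}, with levels $\PP,\PP^\PP,\ldots$, has become a common tool in algebraic complexity. It appears, for instance, in Bürgisser's work on the cost of computing integers~\cite{burgisser09} and in the upper bound of Andrews, Garg and Schost for Hilbert's Nullstellensatz~\cite{ags26}. Fournier, Malod and Mengel~\cite{fmm} showed that it captures the exact complexity of two basic questions on arithmetic circuits. The first, \pn{ZMC}, asks whether a given coefficient vanishes, and is $\CeP$-complete for formulas and multiplicatively disjoint circuits. The second, \pn{CountMon}, asks whether there are at least $d$ monomials. It is $\PP^\PP$-complete for general circuits and remains hard in depth~$4$~\cite[Theorem~4.3]{fmm}. Our aim is a simpler proof of this last theorem.

The only earlier proof we know is that of~\cite{fmm}. For hardness, it starts from Torán's quantifier characterization of $\PP^\PP$~\cite{toran91} and derives a second characterization. It then passes through a quantified version of \pn{3SAT} and a problem on ``extending'' monomials. Finally it fills in the irrelevant monomials, using one product per clause, scaled so as to prevent cancellations. For membership, it combines an algorithm of Kayal and Saha~\cite{kayalS11}, a lemma of Schönhage~\cite{schonhage79} and the relativized lowness of $\mathsf{BPP}$ for $\PP$.

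We need none of these results or intermediate problems. The main simplification is to count with signs, so that the rejecting runs of a $\PP^\PP$ machine correspond directly to certain zero coefficients of a product of binomials $P$. Let $S$ be the sum of the monomials to be inspected, and let $B$ be the sum of all monomials within suitable degree bounds. In
\[ 2P+B-S \]
the inspected coefficients are doubled, while every other monomial of $B$ has an odd, hence nonzero, coefficient. This formula is the output of the reduction. For membership we count, in one step, the pairs consisting of a monomial and a large prime not dividing its coefficient. The outside facts we use are textbook ones: basic properties of $\GapP$, the simulation of machines by Boolean circuits, and Chebyshev's bound on the number of primes.

Several ingredients are borrowed, although we prove them all. Guessing oracle answers and checking them by one exact count goes back to Torán~\cite{toran91} (see also~\cite{ivanashev25}), and a sum of squares is the usual way to merge such checks. Our gate equations are a variant of the classical reduction to subset sum. Storing constraints in exponents and forcing the irrelevant monomials to be present are ideas taken from~\cite{fmm}. Extracting a coefficient by a power sum is the method of~\cite{kayalS11}; it is immediate here because we only use primes larger than the degree. Counting over primes is an explicit instance of the arguments in~\cite{schonhage79} and~\cite{kstt92}. Our contribution is the signed reduction with its parity argument, and the resulting shorter proof.

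\section{Preliminaries}\label{sec:prem}

\subparagraph*{Complexity classes}

Hardness always refers to logspace many-one reductions. The class $\GapP$ consists of the differences of two $\sP$ functions. We use the following standard facts, which hold relative to any oracle~\cite{ffk94}. The class $\GapP$ contains the polynomial-time computable integer functions. It is closed under subtraction, multiplication, uniform sums of polynomially many terms, and polynomial-time substitution of arguments. The languages in $\PP$ are the sets $\{u\mid g(u)>0\}$ with $g\in\GapP$, and those in $\CeP$ are the sets $\{u\mid g(u)=0\}$.

Recall also that a $\PP$ oracle can evaluate any $\sP$ function by binary search. Finally, Chebyshev's bound $\pi(N)=\Omega(N/\log N)$~\cite[Theorem~7]{hw} implies that for all large $K$ there are at least $K$ primes up to $K^2$.

Our starting point is that $\PP^\PP$ amounts to counting zeros.

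\begin{lem}\label{lem:zeros}
For every $L\in\PP^\PP$ there are $g\in\GapP$ and polynomials $t=t(|u|)\ge1$ and $n=n(|u|)$ such that
\[ u\in L \iff \bigl|\{x\in\{0,1\}^n\mid g(u,x)=0\}\bigr|<2^{t-1}. \]
\end{lem}

\begin{proof}
Let $M$ be a clocked probabilistic polynomial-time machine with an oracle in $\PP$ such that $u\in L$ if and only if $M$ rejects $u$ with probability less than $1/2$. For some $h\in\sP$, the answer to a query $w$ is obtained by comparing $h(w)$ with a polynomial-time computable threshold. After adding unused coins and queries, there is a polynomial $t$ such that, whatever answers it receives, $M$ tosses exactly $t$ coins and asks exactly $t$ queries $w$, all with $h(w)<2^t$.

Set $n=t+t^2$ and read $x\in\{0,1\}^n$ as a coin sequence $\rho$ followed by $t$-bit integers $a_1,\ldots,a_t$. Run $M$ on $u$ with coins $\rho$, answering its $i$th query $w_i$ as if $h(w_i)$ were $a_i$. Let $b=1$ if this run accepts and $b=0$ otherwise. Since $b$ and the $w_i$ are computed from $(u,x)$ in polynomial time, the function
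\[ g(u,x):=b+\sum_{i=1}^t\bigl(h(w_i)-a_i\bigr)^2 \]
is in $\GapP$. The query $w_i$ depends only on $u,\rho,a_1,\ldots,a_{i-1}$. Hence for each $\rho$ exactly one choice of $a_1,\ldots,a_t$ makes all squares vanish, and it yields the true run of $M$. The zeros of $g(u,\cdot)$ are therefore in bijection with the rejecting coin sequences.
\end{proof}

\subparagraph*{Arithmetic circuits}

We use the model of~\cite{fmm}. A circuit has inputs labeled by variables or by $-1$, and gates $+$ and $\times$ of fan-in two. When depth is discussed, fan-in is unbounded; replacing large gates by binary trees brings us back to fan-in two. A \emph{formula} is a tree-shaped circuit. In a \emph{multiplicatively disjoint} circuit, the two subcircuits entering a $\times$-gate never share a gate. We write $X^e$ for $\prod_i X_i^{e_i}$.

Consider a circuit of fan-in two with at most $s$ gates, whose variables are among $X_1,\ldots,X_s$. By induction, the polynomial at its $i$th gate in topological order has degree at most $2^{i-1}$, and the absolute values of its coefficients sum to at most $2^{2^{i-1}}$. With $D:=2^s$ and $E:=\{0,\ldots,D-1\}^s$, the output is thus
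\begin{equation}\label{eq:bounds}
f=\sum_{e\in E}f_eX^e,\qquad f_e\in\mathbb{Z},\quad |f_e|<2^D.
\end{equation}

\section{Zero monomial coefficient}\label{sec:zmc}

We begin with individual coefficients.

\problem{ZMC}{A circuit $C$ and a monomial $m$ with exponents in binary.}{Is $m$ absent from the output polynomial of $C$?}

The next lemma places the whole table of values of a $\GapP$ function among the coefficients of one product.

\begin{lem}\label{lem:product}
Let $g\in\GapP$. From $u$ and $1^n$ one can compute in logarithmic space a product $P$ of factors of the form $1\pm(\text{monomial})$, in variables $X_1,\ldots,X_n,Z_1,\ldots,Z_k$, such that:
\begin{enumerate}
\item $P$ has degree at most $1$ in each $X_i$ and at most $5$ in each $Z_j$;
\item for every $x\in\{0,1\}^n$, the coefficient of $X^xZ_1^3\cdots Z_k^3$ in $P$ is $2g(u,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g(u,x)=\sum_z\bigl(R_0(u,x,z)-R_1(u,x,z)\bigr)$, where $R_0,R_1$ are polynomial-time predicates and $z$ ranges over the words of some length polynomial in $|u|+n$. Setting $R(u,x,0z):=1-R_0(u,x,z)$ and $R(u,x,1z):=R_1(u,x,z)$ gives
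\[ 2g(u,x)=\sum_y(-1)^{R(u,x,y)}. \]
The standard simulation~\cite[Chapter~6]{AB09} produces in logarithmic space a Boolean circuit for $(x,y)\mapsto R(u,x,y)$. We may assume that it consists of NAND gates $1,\ldots,k$ in topological order, the last being the output.

Take as $0/1$ unknowns the bits of $x$ and $y$ and, for each gate $j$, a value $\gamma_j$ and a spare bit $\sigma_j$. If $\alpha_j,\beta_j$ denote the unknowns feeding gate $j$, impose the equation
\begin{equation}\label{eq:gate}
\alpha_j+\beta_j+2\gamma_j+\sigma_j=3.
\end{equation}
It says that $\gamma_j$ and $\sigma_j$ are the high and low bits of $3-\alpha_j-\beta_j$, and this high bit is the NAND of $\alpha_j$ and $\beta_j$. So each $(x,y)$ extends to exactly one solution of all $k$ equations, and in that solution $\gamma_k=R(u,x,y)$.

For each unknown $v$, let $m_v$ be the monomial in which the exponent of $Z_j$ is the coefficient of $v$ in the $j$th equation. Multiply $m_{x_i}$ by $X_i$ for each $i$, and multiply $m_{\gamma_k}$ by $-1$. Then
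\[ P:=\prod_v(1+m_v)=\sum_{x,y,\gamma,\sigma}(-1)^{\gamma_k}\,X^x\prod_{j=1}^kZ_j^{\alpha_j+\beta_j+2\gamma_j+\sigma_j}. \]
The degree bounds can be read off this sum. The terms contributing to $X^xZ_1^3\cdots Z_k^3$ are the solutions of~\eqref{eq:gate} that extend $x$, and their signs add up to $2g(u,x)$. Each $m_v$ is obtained by a scan of the gate list, which takes logarithmic space.
\end{proof}

As a by-product, not needed in the next section, we get the first completeness result of~\cite{fmm}.

\begin{thm}[{\cite[Theorem~3.1]{fmm}}]
On formulas, and on multiplicatively disjoint circuits, \pn{ZMC} is complete for $\CeP$.
\end{thm}

\begin{proof}
Hardness is the case $n=0$ of Lemma~\ref{lem:product}. For membership we argue as in~\cite{fmm}. Explore $C$ from its output, entering one guessed child of each $+$-gate and both children of each $\times$-gate. By distributivity, the output polynomial is the sum, over all explorations, of the product of the input labels met. By disjointness no exploration meets a gate twice, so each takes polynomial time. The coefficient of $m$ is the number of explorations yielding $m$ minus the number yielding $-m$, which is a $\GapP$ function.
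\end{proof}

In a general circuit a coefficient may have exponentially many bits, so we compute it modulo primes. We keep the notation of~\eqref{eq:bounds}.

\begin{lem}\label{lem:modp}
Given the circuit, $e\in E$ and a prime $p>D$ in binary, one can compute $f_e\bmod p$ in polynomial time with a $\PP$ oracle.
\end{lem}

\begin{proof}
Since $\F_p^*$ is cyclic, $\sum_{a\in\F_p^*}a^r$ equals $-1$ for $r=0$ and vanishes for $0<|r|<p-1$. Two elements of $E$ differ by at most $D-1<p-1$ in each coordinate. Expanding $f$ therefore gives
\[ \sum_{a\in(\F_p^*)^s}f(a)\,a^{-e}=(-1)^sf_e\qquad\text{in }\F_p. \]
The representative in $\{0,\ldots,p-1\}$ of each summand is computable in polynomial time, by evaluating the circuit modulo $p$. The integer sum of these representatives is thus a $\sP$ function, which we evaluate with the oracle and reduce modulo $p$.
\end{proof}

\section{Counting monomials}\label{sec:count}

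We can now prove the main theorem, which concerns the following problem.

\problem{CountMon}{A circuit $C$ and an integer $d\ge0$ in binary.}{Are at least $d$ coefficients of the output polynomial of $C$ nonzero?}

\begin{thm}[{\cite[Theorem~4.3]{fmm}}]
The problem \pn{CountMon} is complete for $\PP^\PP$. Hardness holds already for depth-$4$ formulas of unbounded fan-in, whose output gate can moreover be taken to have three children.
\end{thm}

\begin{proof}
We start with membership. Let $s$ be the number of gates of $C$, raised to a large enough constant if necessary, and use the notation of~\eqref{eq:bounds}. Let $N\le D^s$ be the number of monomials of $f$. Set $K:=2D^{s+1}$ and let $\Pi$ be the set of primes $p$ with $D<p\le K^2$. These primes have $O(s^2)$ bits, and $|\Pi|\ge K-D\ge D^{s+1}$. Consider
\[ T:=\bigl|\{(e,p)\in E\times\Pi \mid f_e\not\equiv0 \pmod p\}\bigr|. \]
A nonzero $f_e$ has fewer than $D$ prime divisors, because $|f_e|<2^D$. So $T$ counts all but fewer than $D^{s+1}\le|\Pi|$ of the $N|\Pi|$ pairs with $f_e\ne0$, and no other pair. This gives $(N-1)|\Pi|<T\le N|\Pi|$, and hence
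\[ N\ge d\iff T-(d-1)|\Pi|>0. \]
With a $\PP$ oracle we can test whether $p$ is prime, by counting its divisors, and whether it divides $f_e$, by Lemma~\ref{lem:modp}. Thus $T$ and $|\Pi|$ are $\sP^{\PP}$ functions, $T-(d-1)|\Pi|$ is in $\GapP^{\PP}$, and \pn{CountMon} is in $\PP^\PP$.

For hardness, let $L\in\PP^\PP$ and let $u$ be an input. Take $g,t,n$ from Lemma~\ref{lem:zeros} and then $P$ from Lemma~\ref{lem:product}. Define $Q:=2P+B-S$, where
\[ B:=\prod_{i=1}^n(1+X_i)\prod_{j=1}^k(1+Z_j)(1+Z_j^2)(1+Z_j^4),
\qquad S:=\prod_{i=1}^n(1+X_i)\prod_{j=1}^kZ_j^3. \]
The polynomial $B$ is the sum of the $2^{n+3k}$ monomials of degree at most $1$ in each $X_i$ and at most $7$ in each $Z_j$. These include all monomials of $P$ and of $S$. In $Q$, the monomial $X^xZ_1^3\cdots Z_k^3$ has coefficient $4g(u,x)$, and every other monomial of $B$ has an odd coefficient. The number of monomials of $Q$ is therefore exactly
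\[ 2^{n+3k}-\bigl|\{x\in\{0,1\}^n\mid g(u,x)=0\}\bigr|. \]
By Lemma~\ref{lem:zeros}, it is at least $d:=2^{n+3k}-2^{t-1}+1$ if and only if $u\in L$.

Both $Q$ and the binary expansion of $d$ can be written in logarithmic space. A signed monomial, including the constant $1=(-1)(-1)$, has depth at most $1$. So every factor of $2P$, $B$ and $-S$, including $2=1+1$, has depth at most $2$. The sum $Q$ of these three products is a formula of depth~$4$.
\end{proof}

\end{document}
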